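# A Sharp Threshold for Greedy Streaming Partitioning of Random Graphs

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A graph can be partitioned while it is being loaded onto $k$ machines, by sending each vertex to the machine that holds most of its neighbors. Stanton gave sufficient conditions for this arg max Greedy rule to recover the clusters of a planted partition graph. We give necessary and sufficient conditions, for every fixed $k$, any growing number $l$ of clusters and all edge probabilities $q\le p$, apart from the critical window.

Let $\rho=(l-1)q/p$ and $\tau=(1+\rho)/p$. Recovery occurs when the cluster size is much larger than $\tau(1+\log\tau)^2$ and $\rho(1+\log\tau)$ is below $\log l+\kappa_k\sqrt{\log(1/p)}$, for an explicit constant $\kappa_k$. It fails when either condition is violated. For constant $p$, this raises the tolerated noise by a factor of order $\log l/\log\log l$. For small $p$, it shows that the earlier conditions are not sufficient.

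## 1. INTRODUCTION

Distributed graph systems pay for every edge that joins two machines, and they often have to place a vertex as soon as it is read. The most successful heuristics for this task are greedy [12]. Stanton [11] studied the simplest of them on a random graph with $l$ clusters of size $m$, where edges have probability $p$ inside clusters and $q$ between them. Her main theorem (Theorem 5 in the arXiv version) asserts that arg max Greedy recovers the clusters from a random stream order if

$$l>k\log k,\qquad p>\frac{2\log n}{m},\qquad p>3(k+\sqrt k+1)lq,\qquad q=O\big((k^{2.4}\log l)^{-1}\big).\tag{1}$$

Her experiments suggested that much more noise is tolerated, and she asked how tight these bounds are.

*Contributions.* Theorem 1 answers this question for fixed $k$. It gives the exact order of the cluster size that is needed, and the noise threshold with its leading constant. Write $\rho=(l-1)q/p$ for the ratio of external to internal degree. Condition (1) requires $\rho<1/(3k)$. When the clusters are large enough, the true threshold is as follows.

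| Regime | Critical value of $\rho$ |
|---|---|
| $p$ constant | $(1+o(1))\log l/\log\log l$ |
| $l=n^a$, $p=n^{-b}$, with $a,b>0$ and $a+b<1$ | $a/b$ |
| $\log l\ll\sqrt{\log(1/p)}$ | $(1+o(1))\,\kappa_k/\sqrt{\log(1/p)}$ |

In particular, Greedy can succeed when almost all edges are noise.

The theorem also shows that (1) is not sufficient if $p$ may depend on $n$. Take $l=\lceil\log n\rceil$ and a small capacity slack. Greedy fails for $q=0$ and $p=3\log n/m$. It also fails for $p=n^{-1/2}$ and $q=p/(10kl)$. Both choices satisfy (1). The urn limit theorems used in [11] let time tend to infinity for a fixed urn, so they do not detect these failures.

## 2. RELATED WORK

Stanton and Kliot [12] introduced the streaming partitioning problem. The idea of generating the graph during the run, and viewing Greedy as an urn process, is Stanton's [11]. Her analysis builds on results for urns with feedback [3, 5]. We know of no later improvement of her theorem for this algorithm.

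Other algorithms have stronger guarantees when the number of clusters is bounded. Condon and Karp [4] use greedy steps within a multi-phase algorithm. Tsourakakis [14] buffers an initial segment of the stream and counts common neighbors. Yun, Lelarge and Proutiere [16] apply spectral methods to blocks of the stream. Wu et al. [15] study local streaming algorithms at bounded degree. These results do not locate the threshold for arg max Greedy, which makes immediate and final decisions from $k$ neighbor counts and the loads.

Our process is a system of interacting urns with strong reinforcement. Such systems are usually studied with a fixed number of urns; see Qin [10]. Comparison with independent copies is the standard method of propagation of chaos [13]. Lemma 5 uses the coupling by common Poisson processes that comes from Kurtz's random time change [1, 6].

## 3. NOTATION AND DEFINITIONS

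*Graph Model.* There are $l$ clusters $C_1,\dots,C_l$ of size $m$, and $n=lm$. Edges appear independently, with probability $p>0$ inside a cluster and $q\le p$ between clusters. We fix $k\ge2$ and $\epsilon>0$, let $l,m\to\infty$, and allow $p,q$ to vary. Put

$$D=p+(l-1)q,\qquad \rho=\frac{(l-1)q}{p},\qquad \tau=\frac{1+\rho}{p}=\frac D{p^2},\qquad \Lambda=1+\log\tau,\qquad \Gamma=(1+\rho)\Lambda .$$

Note that $D\tau=(1+\rho)^2\ge1$.

*Conventions.* Constants $c,C>0$ depend only on $k$ and on quantities declared fixed or bounded. "Whp" means with probability tending to 1. We pass to subsequences freely, so that each parameter has a limit in $[0,\infty]$.

For $v\in\mathbb R^k$, $|v|$ is the Euclidean norm and $v^\circ$ is $v$ minus its average coordinate. The *gap* of $v$ is the difference between its two largest coordinates. We write $\mathbf u=(1/k,\dots,1/k)$. A bar denotes an average over the clusters.

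### 3.1 The Streaming Model

Vertices arrive in uniformly random order with their edges. Each is placed permanently in one of $k$ bins $P_1,\dots,P_k$ of capacity $(1+\epsilon)n/k$. The number of *misplaced* vertices is $\sum_i\big(|C_i|-\max_j|C_i\cap P_j|\big)$. The same count taken over the vertices seen so far never decreases.

### 3.2 Martingale Estimates

Our processes have bounded jumps. Each is its initial value, plus the integral of a *drift*, plus a martingale. The *variance rate* is the derivative of the martingale's predictable quadratic variation.

**Lemma 1.** *(a) Let $U$ be real, with $U_0\ge u>0$. Suppose that, up to a stopping time, its variance rate is at most $\zeta u$ times its drift. Let $\hat U=U_0+\int\text{drift}$. With probability at least $1-C\zeta/\lambda^2$, we have $|U-\hat U|\le\lambda\hat U$ up to and including that time.*

*(b) Let $U$ be vector valued, with variance rate at most $v$. Let $R_t\ge1$ be deterministic, absolutely continuous and nondecreasing, with $\int v/R^2\le C$. There is a variable $\xi\geq 1$ with $\Pr[\xi>x]\le Ce^{-cx}$ such that, whenever $\langle U,\text{drift}\rangle\le (R'/R)|U|^2+r|U|$ on $[0,t]$ with $r\ge0$,*

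$$|U_t|/R_t\le |U_0|/R_0+\xi+\int_0^t r/R .$$

PROOF. (a) By Doob's inequality, the martingale exceeds $\lambda2^ju$ in absolute value before $\hat U$ reaches $2^{j+1}u$ with probability at most $2\zeta\lambda^{-2}2^{-j}$. Sum over $j\ge0$.

(b) The process $\sqrt{1+|U/R|^2}$ has drift at most $r/R+v/R^2$. Its martingale part has bounded jumps and bounded total predictable variance. Apply Freedman's inequality [7]. □

We always apply (a) up to the first time that one of the estimates being used fails.

## 4. ANALYSIS OF THE ALGORITHM ON RANDOM GRAPHS

### 4.1 Algorithm

**arg max Greedy** [11]. The *score* of a bin is the number of neighbors of the arriving vertex in it, or 0 if the bin is full. If all scores are 0, choose a least loaded bin. Otherwise choose a bin of maximum score. Break ties uniformly at random.

We analyze the process without capacities, which agrees with the algorithm until a bin fills. Give the vertices independent uniform arrival times in $[0,m]$. At time $t$, let $X_i\in\mathbb Z^k$ count the vertices of $C_i$ in each bin, and let $N_i$ be their total. Set

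$$L=\sum_iX_i,\qquad N=\sum_iN_i,\qquad Y=L^\circ,\qquad \sigma=\sqrt{1+Dt}.$$

Vertices of $C_i$ arrive at rate $w_i=(m-N_i)/(m-t)$. Such a vertex has no earlier neighbor with probability $z_i=(1-p)^{N_i}(1-q)^{N-N_i}$. We use the following elementary facts, together with Doob's inequality.

- $w_i$ is a martingale with mean 1 and variance at most $1/(m-t)$.
- $N_i/t$ and $N/(lt)$ are reverse martingales with mean 1 and variances at most $1/t$ and $1/(lt)$.
- $z_i$ is nonincreasing, and $\mathbb Ez_i\le e^{-Dt}$.

For $x,y\in\mathbb Z_{\ge0}^k$, let $B_j=\mathrm{Bin}(x_j,p)+\mathrm{Bin}(y_j,q)$, with all terms independent, and let $\mu=px+qy$. Let $\pi(x,y)$ be the law of a uniformly chosen maximizer of $B_j$. Write $\pi_i,\mu_i$ for the values at $(X_i,L-X_i)$. Let $\nu$ be the uniform distribution on the least loaded bins. A vertex of $C_i$ then chooses its bin according to

$$\hat\pi_i=\pi_i+z_i(\nu-\mathbf u).$$

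Hence $Y$ has drift $V+Z(\nu-\mathbf u)$, where

$$V=\sum_iw_i(\pi_i-\mathbf u),\qquad Z=\sum_iw_iz_i,\qquad \langle Y,\nu-\mathbf u\rangle=\min_jY_j\le-|Y|/k.\tag{2}$$

### 4.2 Result and Proof Outline

Let $\gamma_k$ be the expected maximum of $k$ independent standard Gaussians, and define

$$\kappa_k=\frac{\sqrt{8k}}{k-1}\,\gamma_k,\qquad T=\log l+\kappa_k\sqrt{\log(1/p)} .$$

For example, $\kappa_2=4/\sqrt\pi$.

**Theorem 1.** *Fix $k\ge2$ and $\epsilon>0$, and let $l,m\to\infty$.*

*(a) If $m/(\tau\Lambda^2)\to\infty$ and $\limsup\rho\Lambda/T<1$, then whp arg max Greedy misplaces $o(n)$ vertices, and every bin receives $(1+o(1))n/k$ vertices.*

*(b) Let $\epsilon<1/(k-1)$. If $m=O(\tau\Lambda^2)$ or $\liminf\rho\Lambda/T>1$, then $\Omega(n)$ vertices are misplaced. That is, for every $c_n\to0$, the probability of misplacing at most $c_nn$ vertices tends to 0.*

The restriction on $\epsilon$ in (b) says that $k-1$ bins cannot hold the whole graph. By symmetry, (a) says that any given cluster has a $1-o(1)$ fraction of its vertices in one bin whp.

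The theorem describes a race between two instabilities. A cluster's preference for a bin grows like $e^s$, where $s\asymp\sqrt{t/\tau}$, and it becomes decisive at $s\approx\Lambda/2$. This accounts for the size condition.

The imbalance of the total loads grows faster, like $e^{(1+\rho)s}$, and so gains a factor $e^{\rho\Lambda/2}$ on the clusters. However, it starts with a handicap $l^{-1/2}$, since it is an average over clusters. It also starts late, because vertices without earlier neighbors keep the loads level for a while. These two handicaps give the two terms of $T$.

Sections 4.3 and 4.4 treat one step and one cluster. Section 4.5 compares the process with independent clusters and shows that decisions persist. Section 4.6 proves (a), and Section 5 proves (b).

### 4.3 Analysis of a Single Step

The *base configuration* at time $t$ has all coordinates of $x^0$ equal to $\lfloor t/k\rfloor$ and all coordinates of $y^0$ equal to $\lfloor(l-1)t/k\rfloor$. Let

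$$H(x,y)=\big(p|x-x^0|+q|y-y^0|\big)/\sigma .$$

Call two configurations a *regular pair* if $H+H'\le c\sigma+O(1)$, or if $\rho$ is bounded away from 0 and $y,y'\ge y^0/2$. The next lemma is proved in the Appendix.

**Lemma 2.** *Let $\bar\sigma^2=1+\sum_j\mu_j$. Assume $q\le1/2$, except in (b). For two configurations, put $\delta=p|x-x'|+q|y-y'|$.*

*(a) If $x_a\ge x_j$ and $y_a\ge y_j$, then $\pi_a\ge\pi_j$. If this holds for all $j$, then $\pi_a-\pi_j\ge c\min(1,(\mu_a-\mu_j)/\bar\sigma)$. If we assume only that $\mu_a=\max_j\mu_j$, the last bound holds up to an additive $O(p)$.*

*(b) If $\mu_a\ge\mu_j$, then $\Pr[B_j\ge B_a]\le\exp(-c(\mu_a-\mu_j)^2/\bar\sigma^2)$.*

*(c) Always $|\pi-\pi'|\le C\delta$. If $\tau\ge4$, there is $\beta=\beta(t)\asymp1/\sigma$ such that every regular pair satisfies*

$$\pi-\pi'=\beta(\mu-\mu')^\circ+O\big(\min(1,H+H')\,\delta/\sigma\big).$$

*If $p\to0$ and $Dt\to\infty$, then $\beta\sim\kappa_k/(\sqrt8\,\sigma)$.*

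*(d) If $\tau\ge4$, the pair is regular, $\delta\le\sigma$, $\bar\sigma=O(\sigma)$ and $\mathrm{gap}(\mu)/\sigma\to\infty$, then $|\pi-\pi'|=o(\delta/\sigma)$.*

For $\tau\ge4$, define

$$S(t)=D\int_0^t\beta,\qquad s(t)=p\int_0^t\beta=\frac{S}{1+\rho},\qquad R_t=\sqrt{\min(\tau,m)}\,e^{s},\qquad \eta_t=\frac{pR_t}{\sigma}.$$

Then $S\asymp\sigma-1$. If $p\to0$ and $Dt\to\infty$, then $S\sim\kappa_k\sqrt{Dt/2}$. Moreover,

$$\begin{aligned}&s=O(1),\quad \eta_t\le C/\sqrt t&&\text{for }t\le\tau,\\ &s\asymp\sqrt{t/\tau},\quad \sigma/p\asymp\sqrt{t\tau},\quad \eta_t\asymp e^s/(s\sqrt\tau)&&\text{for }t\ge\tau.\end{aligned}\tag{3}$$

It follows that $\int_0^{m}R_t^{-2}dt\le C$ and $\sqrt{1+t}\le CR_t$ for $t\le m$.

### 4.4 Analysis on a Single Cluster

A *reference urn* $\tilde X$ has the arrival process of one cluster, but places each vertex according to $\pi(\tilde X,y^0)$. Its law is invariant under permutations of the bins.

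For the actual process, put

$$W_i=X_i-\frac Ll,\qquad h_i=\frac{p|W_i|}{\sigma},\qquad g=\tau^{-1/2}+q+\frac{D|L-lt\mathbf u|}{l\sigma},\qquad J(t)=\int_0^t\frac{pg}{\sigma}.$$

The terms $\tau^{-1/2}+q$ cover rounding, since $p\min(1,t)\le\sigma/\sqrt\tau$. Thus $H(X_i,L-X_i)\le C(h_i+g)$. We also record that

$$\mu_i^\circ=(p-q)W_i^\circ+DY/l,\qquad\text{and}\qquad \bar h\le4\tau^{-1/4}\ \text{ if } t\le\sqrt\tau\text{ and }N\le2lt.\tag{4}$$

**Lemma 3.** *Let $\tau\ge4$, $q\le1/2$ and $t\le m/2$. There are variables $\xi_i\ge1$, with $\|\xi_i\|_{L^r}\le Cr^2$ for all $r\ge2$ and with root mean square $\xi$, such that*

$$|W_i(t)|\le C(\xi_i+\xi)\,e^{CJ(t)}R_t\quad\text{for all }i,$$

*whenever $t\le\tau$ or $\xi e^{CJ(t)}\eta_t\le c$. If $q\le p/2$, this also holds with $s$ redefined as $(p-q)\int\beta$.*

*A reference urn satisfies $|\tilde X-t\mathbf u|\le C\tilde\xi e^{Cs/\sqrt\tau}R_t$ for all $t\le m/2$, where $\tilde\xi$ has the same moment bounds.*

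In particular, $\Pr[\xi_i>\Lambda^3]\le Ce^{-c\Lambda^{3/2}}$.

PROOF. For any two clusters,

$$\pi_i-\pi_{i'}=\beta(p-q)(W_i-W_{i'})^\circ+O\big((h_i+h_{i'})(\min(1,h_i+h_{i'})+g)\big).$$

This is trivial if $h_i+h_{i'}\ge1$. It follows from $|\pi-\pi'|\le C\delta$ if $g\ge c\sigma$. In the remaining case the pair is regular, and Lemma 2(c) applies.

Let $\phi(h)=\min(h,h^2)$, and let $\chi_i$ be the average over $i'$ of $|w_i-1|+|w_{i'}-1|+|z_i-z_{i'}|$. Averaging over $i'$ shows that the drift of $W_i$ is

$$\beta(p-q)W_i^\circ+O\big(\chi_i+\phi(h_i)+\overline{\phi(h)}+g(h_i+\bar h)\big).\tag{5}$$

The drift and the variance rate are also $O(1)$. Since $|z_i-z_{i'}|\le p|N_i-N_{i'}|\max(z_i,z_{i'})$, we have

$$\|\chi_i\|_{L^r}\le Cr\sqrt{1+t}\,\big(1/m+pe^{-Dt/(2r)}\big).\tag{6}$$

Apply Lemma 1(b), and absorb $C\int\chi_i/R$ into its variable to obtain $\xi_i$. The moment bound follows from (6). We get $|W_i|\le R_tf_i$, where

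$$f_i=\xi_i+C\int_0^t\big[\min(1,h_i^2)+\overline{\phi(h)}+g(h_i+\bar h)\big]/R .$$

Let $F$ be the root mean square of the $f_i$, and let $\psi(x)=\min(x,1/x)$. Since $h_i\le\eta f_i$,

$$f_i'\le C\frac p\sigma\big[\psi(\eta f_i)f_i+\min(1,\eta F)F+g(f_i+F)\big].$$

After time $\tau$, (3) shows that $\eta f_i$ grows by a factor of at least $ce^{x/2}$ when $s$ increases by $x$. Also $\int_0^\tau p/\sigma\le C$. Therefore $\int(p/\sigma)\psi(\eta f_i)\le C$, and

$$f_i(t)\le C\xi_i+C\int_0^t\frac p\sigma\big[\min(1,\eta F)F+g(f_i+F)\big].$$

Take root mean squares and use Gronwall's inequality. This gives $F\le C\xi e^{CJ}$ as long as $\int_\tau^t(p/\sigma)\eta F\le1$. That integral is at most $C\eta_tF(t)$, so the hypothesis keeps it below 1. A second use of Gronwall's inequality bounds $f_i$.

For a reference urn, $\pi(\tilde X,y^0)-\mathbf u$ is the average of $\pi(\tilde X,y^0)-\pi(x',y^0)$ over permutations $x'$ of $\tilde X$. The same argument applies, with $g=\tau^{-1/2}$ and without the terms containing $F$. □

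**Lemma 4.** *Consider a reference urn with $q\le1/2$.*

*(a) If $A\to\infty$ and $A^2\tau\ll m$, then whp its gap at time $4A^2\tau$ is at least $A^{3/2}\sqrt\tau$. This holds however the vertices before time $A^2\tau$ were placed.*

*(b) Suppose $\tau\to\infty$ and $\tau\Lambda^2\ll m$. Let $t_2=C\tau\Lambda^2$ with $C$ large, and fix $\alpha\in(0,1/2)$. Whp the gap is at least $\Lambda^{2/3}\sigma/p$ at all times $t\le t_2$ with $s\ge(1/2+\alpha)\Lambda$. At time $t_2$, this bound holds with probability $1-o(1/\tau)$.*

PROOF. Let $A\to\infty$. Except with probability $O(1/(A^2\tau))$, the urn contains at most $2t$ vertices at every time $t\ge A^2\tau$. Then $w=1+o(1)$ at all the times considered below. Let $a$ be a fullest bin and $U_j=\tilde X_a-\tilde X_j$. By Lemma 2(a),

$$\pi_a\ge1/k,\qquad\pi_a-\pi_j\ge c\min\big(1,U_j/\sqrt{t\tau}\big).\tag{7}$$

*Opening a gap.* Let $b=C_1A\tau$, $f(x)=(1+x^2/b)^{-1/2}$ and $\Phi=\sum_{j\ne a}f(U_j)$. If an arrival changes the leader, recomputing $\Phi$ with the new leader does not increase it. So the drift of $\Phi$ is at most $w$ times the sum over $j\ne a$ of

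$$\tfrac{\pi_a+\pi_j}2\big[f(U_j+1)-2f(U_j)+f(U_j-1)\big]+\tfrac{\pi_a-\pi_j}2\big[f(U_j+1)-f(U_j-1)\big].$$

Consider $t\in[A^2\tau,2A^2\tau]$. If $U_j\le\sqrt b/2$, the first term is at most $-cf(U_j)/b$ and the second is nonpositive. Otherwise the first term is at most $Cf(U_j)/U_j^2$. The second is then at most $-cf(U_j)\min(1/U_j,1/(A\tau))$, and it dominates if $C_1$ is large.

Thus every summand is negative, and the drift is at most $-c\Phi/(A\tau)$ while the gap is at most $A\tau$. For $u\le A\tau$, the probability that the gap stays below $u$ throughout this interval is therefore at most

$$C\big(1+u/\sqrt{A\tau}\big)e^{-cA}.$$

*Keeping it.* Once the gap reaches $u$, fix the leader and apply Lemma 1(a) to each $U_j$ up to a time $t_e$. By (7), we may take $\zeta=C\sqrt{t_e\tau}/u^2$ while all $U_j\ge u/2$. The conclusion of the lemma keeps them above that level.

For (a), take $u=A\sqrt\tau$ and $t_e=4A^2\tau$, so that $\zeta=C/A$. Integrating (7) gives $U_j\ge c\min(A^2\tau,ue^{cA})\ge A^{3/2}\sqrt\tau$.

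For the last claim of (b), take $A$ to be a large multiple of $\Lambda$, $u=A\tau$ and $t_e=t_2=4A^2\tau$. All failure probabilities are $o(1/\tau)$, and the final gap is at least $cA^2\tau\ge c'\Lambda\sigma/p$.

For the first claim of (b), take $A=\sqrt\Lambda$, $u=\Lambda\sqrt\tau$, $t_e=t_2$ and $\lambda=\Lambda^{-1/4}$. Fix a small $\alpha'>0$. While $s\le(1/2-\alpha')\Lambda$, Lemma 3 gives $H=o(1)$ whp. Comparing $\tilde X$ with its image under the transposition of $a$ and $j$, Lemma 2(c) gives

$$\pi_a-\pi_j=(1+o(1))\beta pU_j .$$

Hence $U_j\ge\tau e^{-2\alpha'\Lambda}$ at the end of this period. From then on, (7) gives $d\hat U_j/ds\ge c\min(\tau\Lambda,\hat U_j)$. So $U_j$ exceeds any fixed multiple of $\tau\Lambda^{5/3}$ after $s$ has increased by a further $C\alpha'\Lambda+O(\Lambda^{2/3})$. Take $\alpha'$ small compared with $\alpha$. □

### 4.5 Extending to Many Clusters and Capacity Constraints

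Early in the stream, many vertices are placed by the least-loaded rule, which the reference urns do not have. A vertex-by-vertex coupling would lose too much during this period, so we couple the clocks instead.

**Lemma 5.** *Let $q\le1/2$, $pm\ge1$, $t_1\le m/2$ and $d=1+Dt_1$. The process can be coupled with $l$ independent reference urns so that, for $t\le t_1$,*

$$\mathbb E\sum_i|X_i-\tilde X_i|+\mathbb E|L-lt\mathbf u|\le F\sqrt{l\tau}.$$

*Here $F$ is bounded if $d$ is bounded. If $\tau\ge4$ and $\rho$ is bounded away from 0, then $F\le\exp(Cd^{3/4})$.*

PROOF. Take independent unit Poisson processes $\Pi_{ij}$. Realize the two systems as $X_{ij}=\Pi_{ij}(\theta_{ij})$ and $\tilde X_{ij}=\Pi_{ij}(\tilde\theta_{ij})$, where $\theta_{ij}=\int_0^t w_i\hat\pi_{ij}$ and $\tilde\theta_{ij}=\int_0^t\tilde w_i\tilde\pi_{ij}$. Both clocks are bounded stopping times for $\Pi_{ij}$, once the other Poisson processes are revealed. Optional stopping at their minimum and maximum gives

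$$\Delta(t):=\mathbb E\sum_{i,j}|X_{ij}-\tilde X_{ij}|=\mathbb E\sum_{i,j}|\theta_{ij}-\tilde\theta_{ij}|.$$

In both cases of the lemma, $|\pi(x,y)-\pi(x',y^0)|\le C\delta/\sigma$ for all configurations. For bounded $\sigma$ this is the first bound of Lemma 2(c). Otherwise the pair is regular unless $\delta\ge c\sigma$, when the bound is trivial.

Put $\Sigma=C\sqrt{l\tau}\,e^{C\sqrt d}$ and $\varrho=D/\sigma+1/m$. We have $\sqrt l\,\|\tilde X_i-t\mathbf u\|_{L^2}\le\Sigma$, by Lemma 3 or trivially when $\tau<4$. The vectors $\tilde X_i-t\mathbf u$ are independent with mean zero, and so are the vectors $\tilde w_i(\tilde\pi_i-\mathbf u)$. Consequently

$$\mathbb E\sum_i|w_i\pi_i-\tilde w_i\tilde\pi_i|+\mathbb E|V|\le C\varrho(\Delta+\Sigma).$$

Let $f=\Sigma+\int_0^t\varrho(\Delta+\Sigma)$. By (2) and Lemma 1(b) with $R=\sqrt{l\tau d}$, we have $\mathbb E|Y|\le Cf$. Let $I=\int_0^tZ(\nu-\mathbf u)$. This equals $Y-\int V$ minus a martingale, so $\mathbb E|I|\le Cf$ too.

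The least-loaded rule contributes $\int b_i\,dI$ to the clocks of cluster $i$, where

$$b_i=\frac{w_iz_i}{Z}\ \propto\ (m-N_i)\Big(\frac{1-p}{1-q}\Big)^{N_i}.$$

We freeze these weights if $Z$ reaches 0. They change only at arrivals. An arrival in $C_i$ changes them by at most $2b_i(p+1/(m-N_i))$ in $\ell^1$, so their variation accrues at rate $O(p)$. Integration by parts gives

$$\mathbb E\sum_i\Big|\int_0^t b_i\,dI\Big|\le\mathbb E|I(t)|+Cp\int_0^t\mathbb E|I|.$$

Thus $\Delta\le Cf+Cp\int_0^tf$. The function $f_1=f+d^{-1/4}p\int_0^tf$ therefore satisfies $f_1'\le(Cd^{1/4}\varrho+d^{-1/4}p)f_1$. Since $\int\varrho\le C\sqrt d$ and $pt_1\le d$, Gronwall's inequality finishes the proof. □

At later times we use the *quantile coupling*: a vertex draws one uniform variable and takes that quantile of each distribution on $\{1,\dots,k\}$. For vectors with coordinate sum zero, let

$$\|v\|=\sum_{j<k}|v_1+\dots+v_j| .$$

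If $j,j'$ are the coupled choices from $\pi,\pi'$, then

$$\|\mathbf e_j-\mathbf e_{j'}\|=|j-j'|,\qquad\mathbb E|j-j'|=\|\pi-\pi'\|.\tag{8}$$

So this coupling loses no constant factor, and it works for any number of copies at once.

**Lemma 6.** *Let $\rho=O(\log l)$ and $\tau\ll t_*\ll m$. Let $K\ll\sqrt{t_*/\tau}$ satisfy one of*

*(i) $K^2\gg\log(2+\rho)$;*

*(ii) $1\ge K\gg\rho+\sqrt p+(\tau/t_*)^{1/4}$.*

*Let $a_i$ maximize $\mu_{ij}(t_*)$ over $j$. Suppose that whp, at time $t_*$, all but $o(l/(1+\rho))$ clusters have $\mathrm{gap}(\mu_i)\ge4K\sigma$, and*

$$\sum_{i:a_i=a}w_i=l/k+o\big(l/(1+\rho)\big)\quad\text{for each }a.\tag{9}$$

*Then the conclusion of Theorem 1(a) holds.*

PROOF. Fix $\alpha>0$ and consider $t_*\le t\le(1-\alpha)m$. Whp, (9) and $N\le2lt$ hold throughout. Put $U_{ij}=\mu_{ia_i}-\mu_{ij}$ for $j\ne a_i$.

A cluster with the stated gap is *good* until some $U_{ij}<K\sigma$, or $w_i<1/2$, or $N_i>2t$. The last two events have probability $O(1/t_*)$. Stop when more than $c_1l/(1+\rho)$ clusters are not good, where $c_1$ is small in terms of $\alpha$.

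With $a=a_i$, the drift of $U_{ij}$ is

$$(p-q)w_i(\hat\pi_{ia}-\hat\pi_{ij})+q\sum_{i'}w_{i'}(\hat\pi_{i'a}-\hat\pi_{i'j}).$$

Under (i), Lemma 2(b) shows that a vertex of a good cluster misses its bin with probability $o(1/(1+\rho))$. By (9), the second term is then at least $-Cc_1p/\alpha$, while the first is at least $p/3$. Under (ii), the second term is $O(\rho p)$. The first is at least $cpK$, by Lemma 2(a) and $z_i\le e^{-K\sigma}\ll K$.

In both cases a good cluster has drift at least $cpK'$, where $K'=\min(1,K)$. The variance rate is $O(p^2+lq^2)=O(p^2)$. By Lemma 1(a), except with probability $C/(KK'\sqrt{t_*\tau})=o(1/\tau)$,

$$U_{ij}(t)\ge2K\sigma(t_*)+cpK'(t-t_*).$$

The right side exceeds $K\sigma(t)$, because $K\sigma'\le Kp\sqrt{\tau/t_*}\ll pK'$. Since $\tau\ge1+\rho$, Markov's inequality shows that whp we never stop.

For $t\ge\alpha m$, the good clusters have $U_{ij}/\sigma\to\infty$. So only $o(n)$ vertices arriving in $[\alpha m,(1-\alpha)m]$ miss their cluster's bin. By (9), each bin is chosen by $l/k+o(l)$ clusters. As $\alpha$ is arbitrary, $o(n)$ vertices are misplaced and all loads are $n/k+o(n)$. In particular, no bin fills. □

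### 4.6 Proof of Theorem 1(a)

The hypothesis gives $\rho=O(\log l)$, so $q/p\to0$. We verify the assumptions of Lemma 6 in three cases.

**Case 1: $\tau$ is bounded.** Then $\rho$ and $D$ are bounded, and $p$ is bounded away from 0. Let $t_*=4A^2\tau$, where $A\to\infty$ slowly. By Lemma 5, whp $X_i=\tilde X_i$ for all but $o(l)$ clusters, and $q|Y|=o(1)$.

By Lemma 4(a), all but $o(l)$ clusters have $\mathrm{gap}(\mu_i)\ge cA^{3/2}$, while $\sigma=O(A)$. The reference leaders, with ties broken at random, are independent and uniform. Lemma 6 applies with $K=A^{1/3}$.

**Case 2: $\tau\to\infty$ and $\rho$ is bounded away from 0.** Here $\sqrt\Lambda=o(\rho\Lambda)$, so $\limsup\rho\Lambda/\log l<1$ and $\Gamma=O(\log l)$. Hence there is a constant $\alpha_0>0$ such that

$$u:=l\tau e^{-(1/2+3\alpha_0)\Gamma}\ge\sqrt{l\tau}\,e^{\alpha_0\Gamma}.$$

Fix $\alpha$ small compared with $\alpha_0$. If $\rho$ is bounded, define $t_*$ by $s(t_*)=(1/2+\alpha)\Lambda$. If $\rho\to\infty$, let $t_*$ be the time $t_2$ of Lemma 4.

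*The coupling.* Use Lemma 5 until $t_1=\Gamma^{5/4}/D$. Its factor $F$ is $e^{o(\Gamma)}$, and $s(t_1)=o(\Lambda)$.

After $t_1$, give $X_i$ and $\tilde X_i$ joint arrivals at rate $\min(w_i,\tilde w_i)\le1+o(1)$, placed by the quantile coupling. Each remaining arrival reduces $|N_i-\tilde N_i|$. Let $\Delta_i$ be $C|X_i-\tilde X_i|(t_1)$ plus the sum of $|j-j'|$ over the joint arrivals, and let $\Delta=\sum_i\Delta_i$. Then

$$\|(X_i-\tilde X_i)^\circ\|\le\Delta_i,\qquad|X_i-\tilde X_i|\le C\Delta_i,\qquad\Delta(t_1)\le u\ \text{ whp}.$$

Stop if $\Delta>l\tau e^{-\alpha_0\Gamma}$.

Let $Q_i=|\sum_{i'\ne i}\tilde X_{i'}-y^0|$. Lemma 3 gives $\mathbb EQ_i\le C\sqrt l\,R_t$. The drift of $\sum_i\tilde X_i-lt\mathbf u$ is a sum of independent bounded terms with mean zero. So the supremum of this process on $[0,t_*]$ has expectation $O(\sqrt l\,t_*)$. Whp this supremum and all $\tilde N_i(t_*)$ are at most $l^{2/3}\tau$.

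Since $D\tau\le\Gamma^2$, until we stop we have

$$q|L-X_i-y^0|\le e^{-c\Gamma}\ \text{ for all }i,\qquad p\Delta/l\le e^{-c\Gamma},\qquad g=o(1/\Lambda).\tag{10}$$

In particular, all the pairs being compared are regular. Together with Lemma 5, (10) also gives $J=o(1)$ whp.

*The growth of $\Delta$.* Let $\omega_i=\min(1,H_i+\tilde H_i)$. By (8) and Lemma 2(c), the drift of $\Delta$ is at most

$$(1+o(1))\sum_i\beta(1+C\omega_i)\big(p\Delta_i+q(\Delta-\Delta_i)+CqQ_i\big)+CZ .$$

We bound this by $\varrho\beta D\Delta+C\beta D\bar Q+CZ+CM$. Here $M$ counts exceptional clusters, and $\varrho$ is chosen as follows.

1. *For $s\le(1/2-\alpha)\Lambda$, take $\varrho=1+o(1)$.* If $\rho\to\infty$, then $p=o(D)$ and it suffices that $\bar\omega=o(1)$. This follows from Lemma 3 for the reference urns and (10), using direct counting as in (4) when $t\le\sqrt\tau$. We take $M=0$. If $\rho$ is bounded, call $i$ exceptional when $\xi_i+\tilde\xi_i>\Lambda^3$. Lemma 3 gives $\omega_i=o(1)$ uniformly over the other clusters. Each exceptional cluster contributes $O(1)$ to the drift.

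2. *For $(1/2-\alpha)\Lambda\le s\le(1/2+\alpha)\Lambda$, take $\varrho=C$.*

3. *For larger $s$, take $\varrho=o(1)$.* This period occurs only if $\rho\to\infty$. By Lemma 4(b) and (10), Lemma 2(d) applies to all but $o(l)$ clusters at each time. So $\sum_i\|\pi_i-\tilde\pi_i\|\le C\beta p\Delta+o(\beta D\Delta)+C\beta D\bar Q$.

Thus $\int\varrho\,dS\le(1/2+C\alpha+o(1))\Gamma$.

The additive terms contribute $o(u)$ whp, after discounting by the integrating factor. Indeed,

$$\mathbb E\int_{t_1}^{t_*}Z\le2l\tau e^{-\Gamma^{5/4}},\qquad\mathbb E\int_{t_1}^{t_*} e^{-s}\beta D\bar Q\le C\Gamma\sqrt{l\tau}.$$

For bounded $\rho$ we also have $t_*\mathbb EM\le Ct_*le^{-c\Lambda^{3/2}}=o(u)$. The weight $e^{s}$ is covered, up to $e^{o(\Gamma)}$, by the integrating factor when $\rho$ is bounded. It is itself $e^{o(\Gamma)}$ when $\rho\to\infty$.

Apply Lemma 1(a) to $u+\Delta$, with $\zeta=C/u$ and $\lambda=u^{-1/3}$, and then Gronwall's inequality. Whp,

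$$\Delta\le u\,e^{(1/2+C\alpha+o(1))\Gamma}\le l\tau e^{-2\alpha_0\Gamma}.$$

So we do not stop before $t_*$.

At time $t_*$, at most $le^{-c\Gamma}$ clusters have $p\Delta_i>\sigma$. By Lemma 4(b), all but $o(l/(1+\rho))$ clusters therefore share their leader with their reference urn and have $\mathrm{gap}(\mu_i)\ge\Lambda^{2/3}\sigma/2$. By independence and symmetry, the reference urns satisfy (9) with an error of order $\sqrt l$. Also $\sum_i|w_i-\tilde w_i|\le C\Delta/m$. Lemma 6 applies with $K=\Lambda^{2/3}/8$.

**Case 3: $\tau\to\infty$ and $\rho\to0$.** Now $p\to0$ and $\tau\sim1/p\sim1/D$. In this case we use $s=(p-q)\int\beta$, so that $S-s=(1+o(1))\rho s$. For $t\le\tau$ we have $\eta_t\asymp\tau^{-1/2}$.

Let $A\to\infty$ sufficiently slowly, and put $\delta=e^{-A^2}$. Let $t_*$ be the first time that $\eta_t=\delta$. Then $s(t_*)\sim\Lambda/2$ and $t_*\asymp\tau\Lambda^2$.

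*The loads stay level.* We claim that whp

$$|L-lt\mathbf u|\le\sqrt\delta\,lR_t\qquad\text{for all }t\le t_*.\tag{11}$$

Whp $\xi\le A$. The process $N-lt$ has drift directed toward 0, so Lemma 1(b) gives $|N-lt|\le A\sqrt l\,R_t$ whp. It remains to bound $Y$.

Until (11) fails, we have $g\le C\eta$ and $J\le C\delta$. Lemma 3 gives $h_i\le C(\xi_i+A)\eta$. Comparison with the base configuration shows that $\pi_i-\mathbf u=\beta\mu_i^\circ+O(H_i^2)$; this is trivial when $H_i\ge1$. Also $|w_i-1|\le C(h_i+g)$. Hence

$$V=\beta DY+O(lA^2\eta^2).$$

Apply Lemma 1(b) from a deterministic time $t'$, with scale $\sqrt{l\tau\sigma(t')}\,e^{S-S(t')}$, and use (2). Whp,

$$|Y(t)|\le e^{S(t)-S(t')}\Big(|Y(t')|+A\sqrt{l\tau\sigma(t')}\Big)+CA^2\delta\,lR_t.\tag{12}$$

For the last term, we used that $\eta R$ grows at least like $ce^{3s/2}$, whereas $S\le5s/4$. This term is $o(\sqrt\delta\,lR_t)$.

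Fix a small $\alpha>0$, and let $t_0=(1/2-\alpha)\Lambda/D$. For $t\le t_0$,

$$S-s\le C\rho\sqrt\Lambda\le C+C\log l/\sqrt\Lambda .$$

So (12) with $t'=0$ has first term at most $l^{-1/3}\cdot lR_t$. This proves (11) up to $t_0$.

During this period $e^s=p^{-o(1)}$. Thus $|V|\le lp^{1/2-o(1)}$ and $|Y|\le l\tau p^{1/2-o(1)}$. On the other hand, most clusters have $N_i(t_0)\sim t_0$, so whp $Z\ge lp^{(1-\alpha)/2}$ throughout. By (2), the drift of $|Y|^2$ is at most

$$-cZ|Y|+Cl\le-|Y|^2/\tau+Cl .$$

On the event that this inequality holds throughout, $|Y(t_0)|^2$ has expectation $O(l\tau)$. Hence $|Y(t_0)|\le A\sqrt{l\tau}$ whp.

Now use (12) with $t'=t_0$. Since $2S(t_0)\sim\kappa_k\sqrt{(1-2\alpha)\Lambda}$, its first term divided by $lR_t$ is at most

$$\exp\Big(\tfrac12\big[\rho\Lambda-\log l-\kappa_k\sqrt{(1-2\alpha)\Lambda}+o(T)\big]\Big)\le e^{-cT}$$

for small $\alpha$. This proves (11).

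*Early leaders persist.* Put $t_A=4A^2\tau$, and note that $R_{t_A}\le e^{CA}\sqrt\tau$. Couple with reference urns up to $t_A$. By Lemmas 4(a) and 5 and by (11), for all but $o(l)$ clusters $W_i(t_A)$ has the reference leader and a gap of at least $A^{3/2}\sqrt\tau/2$.

By (5), the change in $e^{-(s-s(t_A))}W_i^\circ$ between $t_A$ and $t_*$ has three parts:

- a martingale, with second moment $O(A\tau)$;
- the integral of the term $\chi_i$, whose expectation is $O(\sqrt\tau)$ by (6);
- the integral of the other errors, which is at most $C(\xi_i+A)^2\delta R_{t_A}$, and so at most $\sqrt\tau$ if $\xi_i\le A$.

Thus all but $o(l)$ clusters keep their leader, and have $\mathrm{gap}(W_i(t_*))\ge e^{-CA}R_{t_*}$. By (4) and (11), their vectors $\mu_i$ have the same leaders, and

$$\mathrm{gap}(\mu_i)\ge\sigma\delta\big(e^{-CA}/2-C\sqrt\delta\big)\ge4\delta^2\sigma .$$

The reference leaders are independent and uniform, so (9) holds. Lemma 6(ii) applies with $K=\delta^2$. □

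## 5. LOWER BOUNDS

This section proves Theorem 1(b). We assume $\epsilon<1/(k-1)$, return to $s=p\int\beta$, and measure the imbalance of the loads by

$$G=\frac{D|Y|}{l\sigma}.$$

### 5.1 A Starved Bin

**Lemma 7.** *There are constants $\alpha,K,c>0$ with the following property. Let $Dt'\to\infty$, and let $\vartheta\in[t',\alpha m]$ be a stopping time. Whp, if $G(\vartheta)\ge K$ and $\bar h(\vartheta)\le1$, then at least $cn$ vertices are misplaced.*

PROOF. Choose $\alpha\le1/(4k)$ with $(1-5\alpha)/(k-1)>(1+\epsilon)/k$. Let $b$ be a least loaded bin at time $\vartheta$, and put $U_i=-(\mu_i^\circ)_b$. By (4), all but $2kl/K$ clusters have $U_i(\vartheta)\ge K\sigma/(2k)$.

Such a cluster is *good* until $U_i<K\sigma/(8k)$, or $w_i<1/2$, or $pN_i>2\sigma^2$. Up to time $(1-\alpha)m$, the last two events have probability $o(1)$. Whp $N\le2lt$ and $\sum_iw_i\ge l/2$ throughout. Stop when more than $3kl/K$ clusters are not good.

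By Lemma 2(b), a vertex of a good cluster chooses $b$ with probability at most $e^{-cK^2}$. So for large $K$, bin $b$ receives vertices at rate at most $\alpha l$. For a good cluster, the drift of $U_i$ is

$$(p-q)w_i(1/k-\hat\pi_{ib})+q\sum_{i'}w_{i'}(1/k-\hat\pi_{i'b})\ge cD .$$

The variance rate is $O(D)$, and $K\sigma'=o(D)$. By Lemma 1(a), each good cluster remains good with probability $1-o(1)$. So whp we never stop.

At time $(1-\alpha)m$, bin $b$ thus holds at most $3\alpha n$ vertices, and some other bin holds more than $(1+\epsilon)n/k$. In the actual algorithm, therefore, some bin $a$ is full by that time.

Whp all but $o(l)$ clusters still have at least $\alpha m/2$ vertices to come, and none of these can enter $a$. Such a cluster has at least $\min(X_{ia},\alpha m/2)\ge\alpha X_{ia}/2$ misplaced vertices. Summing over $i$ proves the lemma. □

Suppose first that $q$ is bounded away from 0. Let $A\to\infty$ slowly and $\vartheta=4A^2/(ql)$. Whp the vertices arriving by time $\vartheta$ lie in distinct clusters, and each one arriving after $\vartheta/4$ has an earlier neighbor. On the time scale $lt$, the loads then evolve after $\vartheta/4$ as a reference urn of size $n$ with parameters $(q,0)$. Lemma 4(a) gives $G(\vartheta)\ge c\sqrt A$. Since $\bar h(\vartheta)=o(1)$, Lemma 7 applies.

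From now on, $q\to0$. Put

$$\Gamma_0=\log(l/D)\to\infty,\qquad\Lambda_*=\min(\Lambda,\Gamma_0).$$

Note that $\Gamma_0\le\log l+\Lambda$ and $D\tau\Lambda^2=\Gamma^2$. If $\rho\Lambda\ge T$, then $\Gamma\ge\Gamma_0$. If $\rho\Lambda\le2T$, then $\Gamma=O(\Gamma_0)$. So it suffices to treat two cases:

- **Small clusters:** $Dm=O(\min(\Gamma,\Gamma_0)^2)$.
- **Too much noise:** $Dm\gg\Gamma_0^2$ and $\liminf\rho\Lambda/T>1$.

In both cases $\tau\to\infty$. We only consider times with $Dt=O(\Gamma_0^2)$. At these times, whp $D|N-lt|/l\le e^{-\Gamma_0/3}$. Consequently

$$g\le G+e^{-\Lambda_*/4},\qquad g\le C\sigma,\qquad J(t)\le CDt.\tag{13}$$

### 5.2 Small Clusters

Let $t^*=c_0m$, for a small constant $c_0\le\alpha$. Whp no bin fills by time $t^*$. We use the inequality

$$\sum_i\max_jX_{ij}\le\max_jL_j+\sum_i|W_i|.\tag{14}$$

If $Dm$ is bounded, take $Dt^*\le1/4$. By Chebyshev's inequality, whp at most $N/4$ edges have appeared by time $t^*$. Considering the last vertex placed in a bin by the least-loaded rule, we get $\max_jL_j\le N/k+1+N/4$. Also $t^*\le\tau$ and $J=O(1)$, so Lemma 3 gives $\sum_i|W_i|=o(n)$. By (14), at least $N/5$ vertices are misplaced.

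If $Dm\to\infty$, choose $t'$ with $Dt'\to\infty$ slowly. Let $\vartheta$ be the first time after $t'$ at which $G\ge K$. Up to $\min(\vartheta,t^*)$, we have

$$J\le CDt'+C(K+1)s,\qquad s\le C+C\sqrt{c_0}\,\Lambda,$$

and $s=O(1)$ if $m\le\tau$. For small $c_0$, Lemma 3 gives whp

$$\overline{|W|}\le\min(\tau,m)^{0.6}.$$

This is $o(m)$. It also gives $\bar h=o(1)$ for $t\ge\sqrt\tau$, since then $p/\sigma\le\tau^{-3/4}$. For $t'\le t\le\sqrt\tau$, the same follows from (4).

If $\vartheta\le t^*$, apply Lemma 7. Otherwise $|Y(t^*)|\le Kl\sigma/D=o(n)$, and (14) shows that $(1-1/k-o(1))c_0n$ vertices are misplaced.

### 5.3 Too Much Noise

Fix a small $\alpha_1>0$, and put

$$\gamma=\Lambda_*^{-2},\qquad t'=\frac{10\log\Lambda_*}{D},\qquad t_1=\frac{(1/2+\alpha_1)\Gamma_0}{D}.$$

Define $t_2$ by

$$S(t_2)=\begin{cases}(1/2+\alpha_1)\Gamma_0&\text{if }\rho\to\infty,\\ S(t_1)+\Gamma_0/2+\Lambda^{1/4}&\text{if $\rho$ is bounded.}\end{cases}$$

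Then $t_2=O(\Gamma_0^2/D)=o(m)$ and $s(t_2)=O(\Lambda_*)$. We claim that

$$s(t_2)\le\Lambda/2-c\sqrt\Lambda.\tag{15}$$

If $\rho\to\infty$, this follows from $\Gamma_0\le\Lambda+\log l\le\Lambda+(1-c)\rho\Lambda$.

If $\rho$ is bounded, then $p\to0$, $\log l=O(\Lambda)$, $\Gamma_0\asymp\Lambda$ and $\rho\ge c/\sqrt\Lambda$. Moreover $2S(t_1)\sim\kappa_k\sqrt{(1+2\alpha_1)\Gamma_0}$, so $2S(t_2)\le\Lambda+(1+2\alpha_1)T$. Therefore

$$\Lambda-2s(t_2)\ge\frac{\rho\Lambda-(1+2\alpha_1)T}{1+\rho}\ge cT,$$

which proves (15).

Let $\vartheta$ be the first time after $t'$ at which $G\ge\gamma$. By (13), $J=O(\log\Lambda_*)$ up to $\min(\vartheta,t_2)$. Lemma 3, (4) and (15) give whp

$$\bar h\le e^{-c\sqrt\Lambda}\qquad\text{on }[t',\min(\vartheta,t_2)].\tag{16}$$

If $\rho$ is bounded, then whp $\max_i\xi_i\le\Lambda^3$. In that case the bound (16) holds for every $h_i$ from time $t_1$ on.

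The next lemma shows that the loads cannot stay level. Its proof makes several perturbations of the process, each too small to be detected, and shows that at most one perturbed copy can keep its loads level.

**Lemma 8.** *Whp $\vartheta\le t_2$.*

PROOF. Fix an integer $M$. Let $\delta=e^{-\Gamma_0/2}/\Gamma_0$ and $u=\delta l/D=e^{\Gamma_0/2}/\Gamma_0$. Run copies $r=0,\dots,M-1$ of the process with the same arrivals, using the quantile coupling. During the window $[t_1,t_1+1/D]$, copy $r$ replaces each distribution function $F_j$ on the bins by

$$F_j+r\delta F_j(1-F_j).$$

This amounts to giving the driving uniform variables the density $1+r\delta(1-2x)$. The total relative entropy is $O(\delta^2l/D)=o(1)$. By Pinsker's inequality, the law of every copy is within $o(1)$ of the original in total variation. So each copy satisfies the estimates above whp.

We show that any two given copies both have $\vartheta>t_2$ with probability $o(1)$. Inclusion–exclusion then gives $M\Pr[\vartheta>t_2]\le1+o(1)$, and $M$ is arbitrary.

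Fix two copies $X,X'$, and stop when either reaches its time $\vartheta$ or violates one of the estimates in use. Let $E=L-L'$. Let $\Delta$ be the sum of $|j-j'|$ over all vertices so far. Then $\|E\|\le\sum_i\|X_i-X_i'\|\le\Delta$.

*Linearization.* The two configurations of each cluster form a regular pair. For bounded $\rho$, this follows from the uniform version of (16). For $\rho\to\infty$, it follows from $G\le\gamma$ and $\max_iN_i=o(lt)$. The latter holds whp for all $t\ge t_1$, because $\max_i\sup_{t\ge t_1}N_i/(lt)$ has second moment at most $4/l+4/(lt_1)$.

By Lemma 2(c),

$$\sum_i\Big\|w_i(\pi_i-\pi_i')-\beta\big((p-q)(X_i-X_i')+qE\big)\Big\|\le\omega\,\beta D\Delta.\tag{17}$$

Here we may take $\omega=C\gamma$ for bounded $\rho$, since $|w_i-1|\le C(h_i+g)$. For $\rho\to\infty$ we may take $\omega=o(1)$ with $\omega\geq\gamma$. In that case $p=o(D)$, and the averages of $H_i+H_i'$ and $|w_i-1|$ are $o(1)$.

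Also, whp, from time $t_1$ on,

$$Z\le le^{-(1+\alpha_1)\Gamma_0/2}\le e^{-c\Gamma_0}\beta Du.\tag{18}$$

*The window.* Split each difference $j-j'$ into two parts. The first comes from changing $r$ while keeping the state fixed, and always has the same sign. The second comes from changing the state. Let $\Delta_0$ and $\Delta_1$ be the sums of their absolute values.

Most clusters have $\hat\pi_i=\mathbf u+o(1)$, so $\Delta_0$ has drift of order $l\delta$. Thus $\Delta_0\asymp u$ whp at the end of the window, unless we have stopped. The drift of $\Delta_1$ is at most $C\beta D(\Delta_0+\Delta_1)+CZ$. Since $\int\beta D=o(1)$ over the window, (18) gives $\Delta_1=o(u)$ whp.

We have $\|E\|\ge|\sum_jjE_j|\ge\Delta_0-\Delta_1$ and $\Delta\le\Delta_0+\Delta_1$. So at the end of the window,

$$U:=\|E\|-\Delta/2\ge cu .$$

*Growth.* After the window, $\Delta\ge cu$, so (18) is absorbed in the error term of (17). Put $\theta=lq/D\ge\rho/(1+\rho)$, and note that $\omega=o(\theta)$. By (8), (17) and the convexity of the norm,

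$$\text{drift of }\|E\|\ge\beta D\big(\|E\|-C\omega\Delta\big),$$

$$\text{drift of }\Delta\le\beta D\big((1-\theta)\Delta+\theta\|E\|+C\omega\Delta\big).$$

Since $\Delta=2U+2(\Delta-\|E\|)$, it follows that

$$\text{drift of }U\ge\beta D\Big((1-C\omega)U+\frac\theta4\big(\Delta-\|E\|\big)\Big).$$

The variance rate of $U$ is $O(\beta D\Delta)$. While $U>0$, this is at most $C/\theta$ times the drift. Lemma 1(a), with $\zeta=C/(\theta u)$ and $\lambda=\Gamma_0^{-2}$, shows that whp, unless we have stopped,

$$U(t_2)\ge cu\exp\big((1-C\omega-\lambda)(S(t_2)-S(t_1)-o(1))\big)\gg\Gamma_0e^{\Gamma_0}.$$

The last step uses the definition of $t_2$, with $S(t_1)=O(\sqrt{\Gamma_0})$ when $\rho\to\infty$, and $\omega\Gamma_0=o(1)$ when $\rho$ is bounded.

But if both copies have $G\le\gamma$, then $U\le\|E\|\le C\sigma l/D\le C\Gamma_0e^{\Gamma_0}$. So whp one of the copies has reached its time $\vartheta$. □

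*Proof of Theorem 1(b).* It remains to raise $G$ from $\gamma$ to the constant $K$ of Lemma 7. Continue from $\vartheta$ until $G\ge K$, or until $S$ has increased by $C_1\log\Lambda_*$, where $C_1$ is a large constant. During this period $s$ and $J$ increase by $O(\log\Lambda_*)$, so the bound (16) persists with a smaller $c$. Also $Z\le l\gamma^2$ whp, since $\mathbb Ez_i(t')\le\Lambda_*^{-10}$.

Let $\pi^*=\pi(\lfloor L/l\rfloor,\lfloor L-L/l\rfloor)$, rounding each coordinate. By Lemma 2(c), the average of $|\pi_i-\pi^*|$ is $O(\bar h+\tau^{-1/2}+q)=o(\gamma)$. Both arguments of $\pi^*$ are ordered like $L$. So Lemma 2(a) gives, for $\gamma/4\le G\le K$,

$$\langle Y,\pi^*-\mathbf u\rangle=\frac1k\sum_{a<j}(Y_a-Y_j)(\pi^*_a-\pi^*_j)\ge c\,G\,|Y| .$$

Hence $|Y|$ has drift at least $clG\ge c'\beta D|Y|$. Its variance rate is $O(l)$, and $|Y(\vartheta)|\ge\gamma e^{\Gamma_0}$. Lemma 1(a) applies with $\zeta=C\gamma^{-2}e^{-\Gamma_0}=o(1)$.

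Since $d\log\sigma/dS=o(1)$, we obtain $G\ge\frac12\gamma e^{c(S-S(\vartheta))}$ whp. So $G$ reaches $K$ within the period, at a time $o(m)$ when $\bar h\le1$. Lemma 7 completes the proof. □

## 6. CONCLUSIONS AND FUTURE WORK

For a fixed number of bins, the success of arg max Greedy is decided by two comparisons: $m$ against $\tau\Lambda^2$, and $\rho\Lambda$ against $T$. The clusters must have time to choose their bins, and they must choose before the total loads become unbalanced.

Several questions remain. Our constants depend on $k$, and the threshold for rapidly growing $k$ is open. We have not analyzed the window $\rho\Lambda\sim T$, or the success probability for a fixed number of clusters. Finally, the noise threshold is caused by load imbalance, so it would be interesting to know how far it moves under the load penalties used in [12].

## APPENDIX

## A. PROOF OF LEMMA 2

Let $B$ be a sum of independent Bernoulli variables, with mean $\mu$ and variance $v$. We use two standard facts.

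- The law of $B$ is unimodal, and $\sup_r|\sqrt v\Pr[B=r]-\varphi((r-\mu)/\sqrt v)|\le C/\sqrt v$, where $\varphi$ is the standard normal density [9].
- The total variation distance from $B$ to a Poisson variable of mean $\mu$ is at most the largest success probability [2].

By the first fact, the first difference of the mass function has $\ell^1$ norm $O((1+v)^{-1/2})$. Splitting $B$ into two sums of nearly equal variance shows that the second difference has $\ell^1$ norm $O((1+v)^{-1})$.

Let $\mathsf a(B)$ be the uniform distribution on the maximizers of the score vector $B$, and put

$$\partial_j=\mathbb E\big[\mathsf a(B+\mathbf e_j)-\mathsf a(B)\big].$$

Adding 1 to $x_j$ changes $\pi$ by exactly $p\partial_j$. Adding 1 to $y_j$ changes it by exactly $q\partial_j$.

**(a)** Lower $(x_a,y_a)$ to $(x_j,y_j)$, so that $\pi_a=\pi_j$, and restore the removed trials one at a time. The function $\mathsf a_a-\mathsf a_j$ is nondecreasing in $B_a$, which proves the first claim. A restored trial raises $\pi_a-\pi_j$ by at least half its success probability, times the probability that $a$ is tied for the maximum.

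Now let $a$ dominate every bin, so that $\pi_a\ge1/k$. Put $b=\mu_a-\mu_j>0$ and $v=\mathrm{Var}\,B_a$, the largest of the variances. If $b^2\ge4kv$, Chebyshev's inequality gives $\pi_j\le1/(2k)$, and we are done. So assume $b^2<4kv$.

Suppose $v$ exceeds a large constant. At each stage of the restoration, the local limit theorem shows that $B_a=B_j\ge\mu_a+2\sqrt v$ with probability at least $c/\sqrt v$. Independently, each other score is below this level with probability at least $3/4$. Hence $\pi_a-\pi_j\ge cb/\sqrt v$.

Suppose $v$ is bounded. With probability at least $c$, every trial takes its likelier value, where we count failure as likelier at probability $1/2$. If $p\le1/2$ or $x_a=x_j$, this event gives a tie at the maximum at every stage, and so $\pi_a-\pi_j\ge cb$. Otherwise $B=x$ on this event, and the restoration raises $\mathsf a_a-\mathsf a_j$ from 0 to at least $1/k$.

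Finally, taking $y=0$ and $p\to0$ gives the same bound for Poisson scores with arbitrary means. The last claim follows by Poisson approximation.

**(b)** This is Bernstein's inequality [8] for $B_j-B_a$. Its variance and $\mu_a-\mu_j$ are both at most $\bar\sigma^2$.

**(c)** The first bound follows from $|\partial_j|\le2$. If $\tau\ge4$, then $p\le1/2$ or $\rho\ge1$. So at the base configuration, $1+\mathrm{Var}\,B_j\asymp\sigma^2$.

For a regular pair, $1+\mathrm{Var}\,B_j\ge c\sigma^2$ throughout the box spanned by the two configurations. There $\partial_j=O(1/\sigma)$, and adding a trial of probability $p$ or $q$ changes $\partial_j$ by $O(p/\sigma^2)$ or $O(q/\sigma^2)$ respectively.

At the base configuration, symmetry gives $\partial_j=\beta\mathbf e_j^\circ$ for some $\beta$. Thus $\partial_j=\beta\mathbf e_j^\circ+O(\min(1,H+H')/\sigma)$ on the box. Summing along a shortest lattice path gives the expansion.

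To evaluate $\beta$, suppose that the other $k-1$ scores have maximum $M$, attained $r$ times. Raising $B_j$ by 1 increases $\mathsf a_j$ by $1/(r+1)$ if $B_j=M-1$, by $r/(r+1)$ if $B_j=M$, and by 0 otherwise. Let $M_*$ be the maximum of $k-1$ independent standard Gaussians. As $v=\mathrm{Var}\,B_j\to\infty$, the local limit theorem gives

$$\beta\Big(1-\frac1k\Big)\sim\frac{\mathbb E\varphi(M_*)}{\sqrt v}=\frac{\gamma_k}{k\sqrt v}.$$

The last equality uses $\varphi(x)=\int_x^\infty y\varphi(y)\,dy$. For bounded $v$, all the scores tie with probability at least $c$, so $\beta\asymp1$. Hence $\beta\asymp1/\sigma$ in all cases. If $p\to0$ and $Dt\to\infty$, then $v\sim\sigma^2/k$, which gives the stated constant.

**(d)** Put $K=\mathrm{gap}(\mu)/\sigma$, so that $K=O(\sigma)$, and let $r=\lceil\sigma/K\rceil$. Throughout the box, the gap is at least $K\sigma/2$. By Chebyshev's inequality and the second-difference bound,

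$$r\partial_j=\mathbb E\big[\mathsf a(B+r\mathbf e_j)-\mathsf a(B)\big]+O(r^2/\sigma^2)=O(K^{-2}).$$

Thus $\partial_j=O(1/(K\sigma))$, and summing along a path proves the claim. □
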